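\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\df}{def}

\title[A restriction theorem and Gorenstein Hilbert functions]{A restriction theorem for products of linear forms and applications to Gorenstein Hilbert functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert function $(h_0,\dots,h_e)$ of a standard graded Artinian Gorenstein algebra can decrease before the middle degree, as in Stanley's example $(1,13,12,13,1)$. We determine the least possible value of $h_j$ in terms of $h_i$, for all $1\leq i<j\leq e/2$ and over every field. The proof rests on a version of Green's hyperplane restriction theorem for a product of general linear forms. As applications we classify the Gorenstein Hilbert functions of socle degree four and five over an infinite field, and we prove the full Perazzo conjecture of Bezerra, Gondim, Ilardi and Zappal\`a.
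\end{abstract}

\maketitle

\section*{Introduction}

Let $A=\bigoplus_{t=0}^e A_t$ be a standard graded Artinian Gorenstein algebra of socle degree $e$ over a field $K$, and let $h_t=\dim_K A_t$. The sequence $(h_0,\dots,h_e)$ is symmetric, and Macaulay's theorem limits how fast it can rise. In 1978 Stanley \cite{St1} found the example $(1,13,12,13,1)$, which shows that it can also fall before the middle degree. This raised the problem of how far it can fall. Already for $e=4$, the least $h_2$ for a given $h_1=r$ is what one needs in order to list the possible Hilbert functions.

Stanley conjectured that this least value is asymptotic to $(6r)^{2/3}$, see \cite{St2}. Migliore, Nagel and Zanello proved this in \cite{MNZ1} by means of Green's hyperplane restriction theorem. In \cite{MNZ2} they found the asymptotic behavior in all degrees, together with a lower bound for $h_{i+1}$ in terms of $h_i$. Exact values have been harder to obtain. Migliore and Zanello \cite{MZ} settled $e=4$ for $r\leq 17$ and $e=5$ for $r\leq 25$. Ahn, Migliore and Shin \cite{AMS} decided when $(1,r,r-2,r,1)$ occurs, and Ahn and Shin \cite{AS} studied nonunimodal sequences of higher socle degree. Bezerra, Gondim, Ilardi and Zappal\`a \cite{BGIZ} conjectured that the so-called full Perazzo algebras have minimal Hilbert functions, and proved this for $e=4,5$ in low codimension. To our knowledge the exact minimum was not known in general for any $e\geq 4$.

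Our main result, Theorem \ref{MAIN}, gives the exact minimum in all cases. Let $1\leq i<j\leq e/2$. For an integer $x\geq 0$, let $x_{[t]}$ be the least value that Macaulay's theorem allows in degree $t\leq e-i$ for a Hilbert function with value $x$ in degree $e-i$; this is an explicit sum of binomial coefficients. We show that the least value of $h_j$, given $h_i=r$, is
\[
r-\max\bigl\{\,x+x_{[i]}-x_{[j]}-x_{[e-j]}\ :\ x\geq 0,\ \ x+x_{[i]}\leq r\,\bigr\}.
\]

The method of the first half of the paper comes from Caviglia's analysis \cite{Ca} of Green's theorem. He observed that the linear forms in Green's argument need not be general. Besides a spanning condition, what is used is that ideals built from them by successive colons and sums have Hilbert functions independent of the order of the forms, combined with the inclusion $(I:l')+(l)\subseteq (I+(l)):l'$. This allows one to restrict to special elements, such as products of general linear forms. In Theorem \ref{RESTRICTION} we apply this exchange of a colon and a sum to the factors of such a product $f$. The outcome is a comparison of a quotient $B/fB$ with a model, exact in one degree and one-sided in all lower degrees. It therefore bounds the \emph{difference} of two values of the Hilbert function of $B/fB$.

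Stanley's example shows why such a difference is relevant. It is the trivial extension of the algebra $B=K[y_1,y_2,y_3]/(y_1,y_2,y_3)^4$ by its dual. For a nonzero linear form $f$ the Hilbert function of $B/fB$ is $(1,2,3,4)$, and the drop $13-12$ equals the rise $4-3$. In the second half of the paper we show that every Gorenstein algebra has a quotient $B$ for which the drop is at most the corresponding rise (Proposition \ref{SQUAREZERO}). The main theorem follows from this.

We then give three applications. Corollary \ref{FOURFIVE} lists the Gorenstein Hilbert functions of socle degree four and five. Corollary \ref{PERAZZO} proves the conjecture of \cite{BGIZ} in a stronger form and describes the case of equality. Corollary \ref{THRESHOLD} finds the exact value of $h_i$ at which a drop first becomes possible. The classification of entire Hilbert functions for $e\geq 6$ is not addressed here.

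\section{A Restriction Theorem for Products of Linear Forms}\label{S1}

We write $H_R(t)=\dim_K R_t$ for the Hilbert function of a standard graded $K$-algebra $R$, and set $H_R(t)=0$ for $t<0$. Given $d\geq 1$, every integer $c\geq 1$ has a unique \emph{Macaulay representation}
\[
c=\binom{k_d}{d}+\binom{k_{d-1}}{d-1}+\dots+\binom{k_a}{a},\qquad k_d>k_{d-1}>\dots>k_a\geq a\geq 1.
\]
For $n\geq 0$ we put
\[
c_{d\to n}=\sum_{t=a}^d\binom{k_t+n-d}{t+n-d},
\]
where terms with negative lower entry are omitted. We also put $0_{d\to n}=0$.

These numbers are the Hilbert function of a lex-segment algebra. Order the monomials of each degree lexicographically, with $y_1<y_2<\cdots$. Let $n_t=k_t-t+1$ and $\mu_t=\prod_{t<t'\leq d}y_{n_{t'}+1}$. Consider the monomials $\mu_t\nu$, where $a\leq t\leq d$ and $\nu$ is a monomial in $y_1,\dots,y_{n_t}$. They form a set closed under taking divisors, whose members of degree $n$ are the $c_{d\to n}$ smallest monomials of that degree. We denote by $\Lambda(c,d)$ the monomial algebra having this set as a basis, and we let $\Lambda(0,d)=0$. The set is also closed under multiplication by $y_1$. Hence for $c\geq 1$ we have $\Lambda(c,d)=C[y_1]$ for some standard graded algebra $C$.

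We use the following two classical results. For the first see \cite[Section 4.2]{BH} and \cite{BG}; the second is proved in \cite{Gr}.

\begin{theorem*}[Macaulay]\
\begin{enumerate}
\item For fixed $d$ and $n$, the number $c_{d\to n}$ is a nondecreasing function of $c$.
\item If $R$ is standard graded and $H_R(d)=c$, then $H_R(n)\geq c_{d\to n}$ for $n\leq d$, and $H_R(n)\leq c_{d\to n}$ for $n\geq d$.
\item If $\gamma_0=1,\gamma_1,\dots,\gamma_s$ are nonnegative integers with $\gamma_{t-1}\geq(\gamma_t)_{t\to t-1}$ for $1\leq t\leq s$, then some standard graded algebra $C$ has $H_C(t)=\gamma_t$ for $0\leq t\leq s$.
\end{enumerate}
\end{theorem*}

\begin{theorem*}[Green]
Let $R$ be standard graded over an infinite field and let $d\geq 1$. For all $l$ in a nonempty Zariski open subset of $R_1$ we have $\dim_K (lR_{d-1})\geq H_R(d)_{d\to d-1}$.
\end{theorem*}

Green's theorem is usually stated as an upper bound for $H_{R/lR}(d)$; Pascal's identity converts it to the form above. Herzog and Popescu \cite{HP} and Gasharov \cite{Ga} extended that upper bound to the quotient by a general form of higher degree. We need, in addition, a matching lower bound in a smaller degree, and we obtain it by using a form that factors.

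For the rest of this section $K$ is infinite. Fix a nonzero standard graded algebra $B$ and an integer $s\geq 1$. For $k,t\geq 0$ with $k+t\leq s$, let $\rho(k,t)$ be the largest rank of a map $B_t\to B_{t+k}$ given by multiplication by a product of $k$ linear forms. Set $\rho(k,-1)=0$ and
\[
\eta(k,t)=\rho(k,t)-\rho(k+1,t-1).
\]

\begin{definition}\label{GENERAL}
A sequence $l_1,\dots,l_{s+1}\in B_1$ is \emph{general} if, whenever $k+t\leq s$, multiplication by the product of any $k$ of its terms has rank $\rho(k,t)$ on $B_t$.
\end{definition}

These are finitely many nonempty open conditions. So general sequences form a nonempty Zariski open subset of $B_1^{s+1}$, which is stable under permutations. The next lemma is where we use the exchange argument of \cite[Section 1]{Ca}.

\begin{lemma}\label{EXCHANGE}
Let $k,t\geq 0$ with $k+t\leq s$. Let $g$ be the product of $k$ terms of a general sequence and let $l$ be another term. Then:
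\begin{enumerate}
\item\label{E1} the algebra $B/((0:g)+(l))$ has dimension $\eta(k,t)$ in degree $t$;
\item\label{E2} $\eta(k+1,t)\leq \eta(k,t)$ if $k+t<s$;
\item\label{E3} $\eta(k+1,t-1)\geq \eta(k,t)_{t\to t-1}$ if $t\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=B/((0:g)+(l))$. Multiplication by $g$ identifies $R_t$ with $gB_t/glB_{t-1}$, which gives \eqref{E1}.

In the other two parts $k\leq s-1$, so the sequence has a further term $l'$. Let $R'=B/((0:gl')+(l))$. By \eqref{E1}, which does not depend on the order of the terms, $H_{R'}(n)=\eta(k+1,n)$ for $n\leq s-k-1$. Since $R'$ is a quotient of $R$, we get \eqref{E2}.

For \eqref{E3} we may assume $R_t\neq 0$. Keep all terms other than $l'$ fixed. The choices of $l'$ for which the sequence is general form a nonempty open subset of $B_1$. We can therefore take $l'$ so that its image also satisfies Green's theorem for $R$ in degree $t$. From the inclusion
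\[
(0:gl')+(l)\subseteq \bigl((0:g)+(l)\bigr):l'
\]
we see that $l'R_{t-1}$ is a quotient of $R'_{t-1}$. Hence $\eta(k+1,t-1)\geq\dim_K (l'R_{t-1})\geq \eta(k,t)_{t\to t-1}$.
\end{proof}

\begin{theorem}[Restriction to a product]\label{RESTRICTION}
Assume $B_s\neq 0$. There is a standard graded algebra $C$ such that the Hilbert function $\beta$ of the polynomial extension $C[u]$ has the following property. If $l_1,\dots,l_{s+1}$ is general, $1\leq p\leq s+1$ and $f=l_1\cdots l_p$, then
\[
H_{B/fB}(n)\geq \beta(n)-\beta(n-p)\qquad\text{for }0\leq n\leq s,
\]
with equality for $n=s$. In particular $H_B(n)\geq\beta(n)$ for $n\leq s$, and $H_B(s)=\beta(s)$.
\end{theorem}

\begin{proof}
The chain $B\supseteq l_1B\supseteq l_1l_2B\supseteq\dots\supseteq fB$ and Lemma \ref{EXCHANGE}\eqref{E1} give
\begin{equation}\label{FILTRATION}
H_{B/fB}(n)=\sum_{k=0}^{\min\{p-1,n\}}\eta(k,n-k)\qquad (0\leq n\leq s).
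\end{equation}
Put $\gamma_t=\eta(s-t,t)$ for $0\leq t\leq s$. By Lemma \ref{EXCHANGE}\eqref{E3} we have $\gamma_{t-1}\geq(\gamma_t)_{t\to t-1}$; in particular $\gamma_t>0$ forces $\gamma_{t-1}>0$. Taking $p=s+1$ and $n=s$ in \eqref{FILTRATION} shows that $\sum_t\gamma_t=H_B(s)>0$, so $\gamma_0>0$. As $\gamma_0$ is the dimension of a quotient of $B_0$, it equals $1$. Macaulay's theorem now provides $C$ with $H_C(t)=\gamma_t$ for $t\leq s$.

Repeated use of Lemma \ref{EXCHANGE}\eqref{E2} gives $\eta(k,n-k)\geq \eta(k+s-n,n-k)=\gamma_{n-k}$, and this is an equality when $n=s$. We substitute into \eqref{FILTRATION} and use $\beta(n)=\gamma_0+\dots+\gamma_n$. The last assertion is the case $p=s+1$.
\end{proof}

We now fix integers $e,i,j$ with $1\leq i<j\leq e/2$, and we set
\[
s=e-i,\qquad d=e-j+1,\qquad x_{[t]}=x_{s\to t},\qquad \Delta(x)=x+x_{[i]}-x_{[j]}-x_{[e-j]}.
\]
Thus $j<d\leq s$. If $\gamma=H_C$ and $\beta=H_{C[u]}$, then
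\begin{equation}\label{CONE}
\beta(s)+\beta(i)-\beta(j)-\beta(e-j)=\sum_{t=d}^{s}\gamma(t)-\sum_{t=i+1}^{j}\gamma(t),
\end{equation}
and both sums on the right have $j-i$ terms. When $C[u]=\Lambda(x,s)$, this number is $\Delta(x)$. The next lemma says that lex-segment algebras are the best choice in \eqref{CONE}.

\begin{lemma}\label{LEX}
Let $C$ be a standard graded algebra and $\beta=H_{C[u]}$. There is an integer $x\geq 0$ with $x\leq\beta(s)$ and $x_{[i]}\leq\beta(i)$ such that
\[
\beta(s)+\beta(i)-\beta(j)-\beta(e-j)\leq\Delta(x).
\]
\end{lemma}

\begin{proof}
Let $M=\beta(s)-\beta(d-1)=\sum_{t=d}^sH_C(t)$. If $M=0$, the left side is at most $0$ and we take $x=0$. Otherwise let $c\geq 1$ be the least integer with $\sum_{t=d}^s c_{d\to t}\geq M$. If a standard graded algebra $C'$ satisfies $\sum_{t=d}^sH_{C'}(t)\geq M$, then Macaulay's theorem gives first $H_{C'}(d)\geq c$, and then
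\begin{equation}\label{MINIMAL}
H_{C'}(t)\geq c_{d\to t}\qquad\text{for all }t<d.
\end{equation}

Let $\alpha$ be the Hilbert function of $\Lambda(c,d)[u]$, so that $\alpha(n)=\sum_{t\leq n}c_{d\to t}$. Define $x=M+\alpha(d-1)$. Then $x\leq \alpha(s)$, and so $x_{[t]}\leq\alpha(s)_{s\to t}\leq\alpha(t)$ for $t\leq s$. Write $\Lambda(x,s)=C'[y_1]$. We have
\[
\sum_{t=d}^sH_{C'}(t)=x-x_{[d-1]}\geq x-\alpha(d-1)=M.
\]
Thus \eqref{MINIMAL} applies to $C'$, and summing it gives $x_{[t]}\geq\alpha(t)$ for $t<d$. Hence $x_{[t]}=\alpha(t)$ for $t<d$, and $\Delta(x)=M-(\alpha(j)-\alpha(i))$.

Finally we apply \eqref{MINIMAL} to $C$. It gives $\alpha(t)\leq\beta(t)$ for $t<d$, as well as $\alpha(j)-\alpha(i)\leq\beta(j)-\beta(i)$. The three required inequalities follow.
\end{proof}

\begin{corollary}\label{DIFFERENCE}
Let $B$ be a standard graded algebra over an infinite field, or the zero ring. There are a form $f\in B_{j-i}$ and an integer $x\geq 0$ such that
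\[
x\leq H_B(s),\qquad x_{[i]}\leq H_B(i),\qquad H_{B/fB}(s)-H_{B/fB}(j)\leq\Delta(x).
\]
\end{corollary}

\begin{proof}
If $B_s=0$, take $x=0$ and any $f$. Otherwise apply Theorem \ref{RESTRICTION} with $p=j-i$. It yields
\[
H_{B/fB}(s)-H_{B/fB}(j)\leq\bigl(\beta(s)-\beta(e-j)\bigr)-\bigl(\beta(j)-\beta(i)\bigr),
\]
with $\beta(s)=H_B(s)$ and $\beta(i)\leq H_B(i)$. Now use Lemma \ref{LEX}.
\end{proof}

\section{Hilbert Functions of Gorenstein Algebras}\label{S2}

From now on a \emph{Gorenstein algebra} is a standard graded Artinian Gorenstein $K$-algebra $A$ of socle degree $e$, and $h_t=H_A(t)$. Thus $A_e\cong K$, and the multiplication pairings $A_t\times A_{e-t}\to A_e$ are perfect. By Macaulay duality (see \cite{IK}), such algebras correspond to nonzero linear functionals $\varphi$ on the degree $e$ part of a polynomial ring $S$. The number $h_t$ is then the rank of the pairing $(a,b)\mapsto\varphi(ab)$ on $S_t\times S_{e-t}$. We keep the notation $i,j,s,d,x_{[t]},\Delta$ of Section \ref{S1}.

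Our first step finds in $A$ a subspace with square zero, like the dual module in a trivial extension. We take it to be a smallest subspace that shrinks the most under multiplication. Such subspaces are familiar from the theory of noncommutative rank \cite{FR} and from Harder--Narasimhan filtrations.

\begin{proposition}\label{SQUAREZERO}
Let $A$ be a Gorenstein algebra. There is a subspace $X\subseteq A_i$ with $X^2=0$ such that $B=A/(0:X)$ has the following properties:
\begin{enumerate}
\item\label{P1} $H_B(s)=\dim_K X$ and $H_B(i)+H_B(s)\leq h_i$;
\item\label{P2} $h_i-h_j\leq H_{B/fB}(s)-H_{B/fB}(j)$ for every $f\in B_{j-i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a subspace $V\subseteq A_i$ put
\[
\df(V)=\dim_K V-\dim_K (VA_{e-i-j}).
\]
Among the subspaces on which $\df$ is largest, choose one of least dimension and call it $X$. Let $W=XA_{e-i-j}\subseteq A_{e-j}$.

Fix $a\in A_{j-i}$ and consider the pairing $X\times W\to A_e$ given by $(v,w)\mapsto avw$. Let $X_0\subseteq X$ and $W_0\subseteq W$ be its two kernels, so that $\dim_K X/X_0=\dim_K W/W_0$. For $v\in X_0$, $b\in A_{e-i-j}$ and $v'\in X$ we have $av'(vb)=av(v'b)=0$. Hence $X_0A_{e-i-j}\subseteq W_0$, and
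\[
\df(X_0)\geq\dim_K X_0-\dim_K W_0=\df(X).
\]
The choice of $X$ forces $X_0=X$. Since $a$ was arbitrary, $X^2A_{e-2i}=A_{j-i}XW=0$. The pairing of $A_{2i}$ with $A_{e-2i}$ is perfect, so $X^2=0$.

For $t\leq s$, the space $(0:X)_t$ is the orthogonal complement of $XA_{s-t}\subseteq A_{e-t}$. Therefore $H_B(t)=\dim_K (XA_{s-t})$. In particular $H_B(s)=\dim_K X$ and $\df(X)=H_B(s)-H_B(j)$. Since $X\subseteq(0:X)_i$, we also have $H_B(i)\leq h_i-\dim_K X$. This proves \eqref{P1}.

Now let $f\in B_{j-i}$. Let $V$ and $V'$ be the kernels of the maps $A_i\to B_j$ and $A_{e-j}\to B_s$ given by multiplication by $f$. The images of these maps are $(fB)_j$ and $(fB)_s$, and $h_{e-j}=h_j$. Thus
\[
\dim_K V=h_i-H_B(j)+H_{B/fB}(j),\qquad \dim_K V'=h_j-H_B(s)+H_{B/fB}(s).
\]
As $VA_{e-i-j}\subseteq V'$, we obtain
\[
\dim_K V-\dim_K V'\leq\df(V)\leq\df(X)=H_B(s)-H_B(j).
\]
Substituting the two dimensions gives \eqref{P2}.
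\end{proof}

The examples that attain our bound are of a known kind. They are trivial extensions, as in \cite{St1} and \cite{MNZ1,MNZ2}, with pure powers added. We include the computation.

\begin{lemma}\label{CONSTRUCTION}
Let $\Lambda$ be a quotient of $K[y_1,\dots,y_m]$ by a monomial ideal, on which $y_1$ is a nonzerodivisor, and let $n\geq 0$. We allow $\Lambda=0$ if $n\geq 1$. There is a Gorenstein algebra with
\[
h_t=H_\Lambda(t)+H_\Lambda(e-t)+n\qquad\text{for }1\leq t\leq e-1.
\]
\end{lemma}

\begin{proof}
Let $T$ be the monomial basis of $\Lambda_{e-1}$. Since $y_1$ is a nonzerodivisor, the divisors of members of $T$ are exactly the basis monomials of $\Lambda$ of degree at most $e-1$. Adjoin variables $z_\mu$ for $\mu\in T$, and variables $w_1,\dots,w_n$. Let $\varphi$ take the value $1$ on the monomials $z_\mu\mu$ and $w_k^e$, and $0$ on all other monomials of degree $e$.

The matrix of the pairing in degrees $(t,e-t)$ has three kinds of nonzero rows, supported on three disjoint sets of columns. The row of a basis monomial $\nu$ of $\Lambda_t$ is supported on the columns $z_\mu\mu/\nu$, and these supports are disjoint for different $\nu$. The row of $z_\mu\mu/\nu'$, where $\nu'$ is a divisor of $\mu$ of degree $e-t$, is the unit vector of the column $\nu'$. The row of $w_k^t$ is the unit vector of the column $w_k^{e-t}$. The three kinds contribute $H_\Lambda(t)$, $H_\Lambda(e-t)$ and $n$ to the rank.
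\end{proof}

We can now prove the main theorem.

\begin{theorem}[Least Gorenstein Hilbert functions]\label{MAIN}
Let $K$ be any field, let $1\leq i<j\leq e/2$ and let $r\geq 1$. The least value of $h_j$ among the Gorenstein $K$-algebras of socle degree $e$ with $h_i=r$ is
\[
F_{e,i,j}(r)=r-\max\bigl\{\,x+x_{[i]}-x_{[j]}-x_{[e-j]}\ :\ x\geq0,\ \ x+x_{[i]}\leq r\,\bigr\},
\]
where $x_{[t]}=x_{(e-i)\to t}$.
\end{theorem}

\begin{proof}
Let $A$ be such an algebra. Extending the field changes neither the Hilbert function nor the Gorenstein property, so for the lower bound we may assume $K$ infinite. Take $B$ from Proposition \ref{SQUAREZERO}, and then $f$ and $x$ from Corollary \ref{DIFFERENCE}. We get
\[
x+x_{[i]}\leq H_B(s)+H_B(i)\leq r\qquad\text{and}\qquad r-h_j\leq H_{B/fB}(s)-H_{B/fB}(j)\leq\Delta(x).
\]
Hence $h_j\geq F_{e,i,j}(r)$.

Conversely, let $K$ be arbitrary and suppose $x+x_{[i]}\leq r$. Lemma \ref{CONSTRUCTION}, applied to $\Lambda(x,s)$ and $n=r-x-x_{[i]}$, gives a Gorenstein algebra with $h_i=r$ and $h_j=r-\Delta(x)$.
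\end{proof}

For $e=4$ and $e=5$ the Hilbert function is determined by $h_1$ and $h_2$. It is known that for fixed $h_1$ the possible values of $h_2$ then form an interval (see \cite{MNZ1} and \cite{PSZ}), so Theorem \ref{MAIN} completes the classification. We repeat the short argument for the interval property.

\begin{corollary}\label{FOURFIVE}
Let $K$ be infinite and let $r\geq 1$.
\begin{enumerate}
\item\label{C1} For $e=4,5$, the sequence $(1,r,h,r,1)$, respectively $(1,r,h,h,r,1)$, is the Hilbert function of a Gorenstein algebra if and only if $F_{e,1,2}(r)\leq h\leq\binom{r+1}{2}$.
\item\label{C2} Let $h\geq 2$, and write $\lfloor h/2\rfloor-1=\binom{m+1}{2}+k$ with $0\leq k\leq m$. Then $(1,r,h,r,1)$ is the Hilbert function of a Gorenstein algebra if and only if
\[
h\leq\binom{r+1}{2}\qquad\text{and}\qquad r\leq h+\binom m3+\binom k2.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
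\eqref{C1} The conditions are necessary, and the lower endpoint is attained. Suppose that $A=S/I$ is given by $\varphi$, where $S$ has $r$ variables, $h_1=r$ and $h_2<\binom{r+1}2$. Then $I_2$ and $I_{e-2}$ are nonzero. Choose $a\in I_2$, $b\in I_{e-2}$ and $\xi\in K^r$ with $a(\xi)b(\xi)\neq0$. Add to $\varphi$ a nonzero multiple of evaluation at $\xi$. This adds to the pairing on $S_2\times S_{e-2}$ a pairing of rank one whose two factors do not vanish on the respective kernels. So $h_2$ increases by exactly one. For all but finitely many multiples, $h_1$ remains $r$. Repeating this step produces every value up to $\binom{r+1}2$.

\eqref{C2} Here $s=3$ and $\Delta(x)=x+x_{[1]}-2x_{[2]}$. For $w\geq 0$ put $\lambda(w)=w_{2\to3}+w_{2\to1}-2w$. If $w-1=\binom{m+1}2+k$ with $0\leq k\leq m$, then $w_{2\to1}=m+1$ and $w_{2\to3}=\binom{m+2}3+\binom{k+2}2$. It follows that
\[
\lambda(w)=\binom m3+\binom k2 .
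\]
Together with $\lambda(0)=0$, this shows that $\lambda$ is nondecreasing. By \eqref{C1} it remains to prove that $h\geq F_{4,1,2}(r)$ if and only if $r-h\leq\lambda(\lfloor h/2\rfloor)$.

If $x_{[2]}=w$, then $\Lambda(x,3)$ and $\Lambda(w,2)$ agree in degrees at most $2$. Thus $x_{[1]}=w_{2\to1}$, and $x\leq w_{2\to3}$ by Macaulay's theorem. So $\Delta(x)\leq\lambda(x_{[2]})$. For $x=w_{2\to3}$ we have $x_{[2]}=w$ and $\Delta(x)=\lambda(w)$.

Suppose $h\geq F_{4,1,2}(r)$. There is $x$ with $r-h\leq\Delta(x)\leq r-2x_{[2]}$. Then $x_{[2]}\leq\lfloor h/2\rfloor$, and so $r-h\leq\lambda(x_{[2]})\leq\lambda(\lfloor h/2\rfloor)$.

Conversely, let $w=\lfloor h/2\rfloor$ and suppose $r-h\leq\lambda(w)$. Since $F_{4,1,2}(r)\leq r$, we may assume $r>h$. We have $\Delta(x+1)\leq\Delta(x)+1$. Indeed, if the $(x+1)$-st cubic monomial involves a new variable $y_n$, then it is $y_ny_1^2$, and it contributes the new divisor $y_ny_1$ as well. Since $\Delta(0)=0$, some $x\leq w_{2\to3}$ satisfies $\Delta(x)=r-h$. For this $x$ we have $x+x_{[1]}=r-h+2x_{[2]}\leq r$. Hence $F_{4,1,2}(r)\leq h$.
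\end{proof}

\begin{example}
In socle degree four the largest possible drop $h_1-h_2$ is as follows.
\[
\begin{array}{c|ccccc}
h_1 & 1,\dots,12 & 13,\dots,19 & 20,21,22 & 23 & 24,\dots,30\\ \hline
\max\,(h_1-h_2) & 0&1&2&3&4
\end{array}
\]
This agrees with the values found in \cite{MZ} and \cite{AMS}.
\end{example}

The \emph{full Perazzo algebra} of type $m$ and socle degree $e$ is the algebra of Lemma \ref{CONSTRUCTION} with $\Lambda=K[y_1,\dots,y_m]$ and $n=0$. Stanley's example is the case $m=3$, $e=4$. It is conjectured in \cite{BGIZ} that its Hilbert function is minimal, for the termwise order, among those of Gorenstein algebras with the same $h_1$ and $e$. We show that it is in fact the least one.

\begin{corollary}\label{PERAZZO}
Let $m\geq 3$ and $e\geq 4$, and let $A$ be a Gorenstein algebra with $h_1=m+\binom{m+e-2}{e-1}$. Then
\[
h_j\geq\binom{m+j-1}{j}+\binom{m+e-j-1}{e-j}\qquad\text{for }1\leq j\leq e-1.
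\]
If $K$ is infinite, its characteristic does not divide $e$, and equality holds for one $j$ with $2\leq j\leq e-2$, then $A$ is isomorphic to the full Perazzo algebra of type $m$.
\end{corollary}

\begin{proof}
By symmetry we may assume $2\leq j\leq e/2$. Take $i=1$ and $N=\binom{m+e-2}{e-1}$. The function $x+x_{[1]}$ is strictly increasing and equals $h_1$ at $x=N$. So the maximum in Theorem \ref{MAIN} is taken over $0\leq x\leq N$.

Let $x<N$. Then $\Lambda(x,s)=(P/I)[y_1]$, where $P=K[y_2,\dots,y_m]$ and $I_s\neq0$. By \eqref{CONE},
\[
\Delta(N)-\Delta(x)=\sum_{t=d}^{s}\dim_K I_t-\sum_{t=2}^{j}\dim_K I_t.
\]
As $P$ has at least two variables, $\dim_K I_t$ is strictly increasing once it is positive. Since $j<d$ and the two sums have equally many terms, $\Delta(x)<\Delta(N)$. Hence $h_j\geq h_1-\Delta(N)$, which is the stated bound.

Now suppose that equality holds and that $K$ is as in the statement. The integer $x$ in the proof of Theorem \ref{MAIN} must then be $N$. Thus $H_B(s)\geq N$ and $H_B(1)\geq m$, and Proposition \ref{SQUAREZERO}\eqref{P1} forces equality in both. It follows that $\dim_K X=N$ and $(0:X)_1=X$. Choose $u_1,\dots,u_m$ spanning a complement of $X$ in $A_1$. The $N$ monomials $\mu$ of degree $s$ in the $u_k$ form a basis of $B_s$, and $B_s$ is dual to $X$ under multiplication into $A_e$.

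There are therefore $\xi_k\in X$ with $\xi_k\mu=-\frac1e\,u_k\mu$ for all $\mu$. Since $X^2=0$, for every exponent vector $\nu$ of degree $e$ we get
\[
\prod_k(u_k+\xi_k)^{\nu_k}=u^\nu+\sum_{k:\,\nu_k>0}\nu_k\,\xi_k\,\frac{u^\nu}{u_k}=u^\nu-\frac1e\sum_k\nu_k\,u^\nu=0 .
\]
Replace $u_k$ by $u_k+\xi_k$. This does not change the pairing of the monomials $\mu$ with $X$. Identify $A_e$ with $K$ and let $(z_\mu)$ be the dual basis of $X$. In the generators $u_k$ and $z_\mu$, the only nonzero monomials of degree $e$ are the $z_\mu\mu$, and each equals $1$. This is the functional that defines the full Perazzo algebra.
\end{proof}

Finally we determine when a drop is possible at all. It is shown in \cite{MNZ2} that $h_{i+1}\geq h_i$ whenever $h_i<(i+3)(2e-3i)/2$; for $i=1$ see also \cite{MZ} and \cite{AS}. The exact threshold is larger by $\binom{i+2}2$.

\begin{corollary}\label{THRESHOLD}
Let $i\geq 1$ and $e\geq 2i+2$. If a Gorenstein algebra has $h_i\leq(i+3)(e-i)$, then $h_j\geq h_i$ for all $i\leq j\leq e-i$. On the other hand, there is a Gorenstein algebra with $h_i=(i+3)(e-i)+1$ and $h_j=h_i-1$ for all $i<j<e-i$.
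\end{corollary}

\begin{proof}
Suppose $h_j<h_i$ with $i<j\leq e/2$. By Theorem \ref{MAIN} there is $x$ with $x+x_{[i]}\leq h_i$ and $\Delta(x)>0$. Write $\Lambda(x,s)=C[y_1]$ and $\gamma=H_C$. By \eqref{CONE} there are $t',t$ with $i<t'\leq j<d\leq t\leq s$ and $\gamma(t)>\gamma(t')$.

Macaulay's theorem implies that if $\gamma(n)\leq n$, then $\gamma$ is nonincreasing from $n$ on. Hence $\gamma(t')\geq i+2$ and $\gamma(t)\geq i+3$. For the same reason $\gamma(n)\geq p_n$ for all $n\leq t$, where $p_n=\min\{n+1,i+3\}$. Using $\Delta(x)>0$ once more, we find
\[
\sum_{n=d}^s\gamma(n)\geq 1+\sum_{n=i+1}^jp_n=(j-i)(i+3)=\sum_{n=d}^sp_n .
\]
Therefore
\[
h_i\geq x+x_{[i]}\geq\sum_{n=0}^sp_n+\sum_{n=0}^ip_n=(i+3)(e-i)+1.
\]

For the example, apply Lemma \ref{CONSTRUCTION} with $n=0$ and $\Lambda=K[y_1,y_2,y_3]/(y_3^{i+3})$. Here $H_\Lambda(t)$ equals $(i+3)t-i(i+3)/2$ for $t>i$, and exceeds this expression by one for $t=i$.
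\end{proof}

\end{document}
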